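\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\RN}{\mathbf R^n}
\newcommand{\UB}{\mathbf B}
\newcommand{\JS}{J^{\sharp}}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ec}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\bx}{\hspace{10mm}$\Box$\medskip}
\newcommand{\rbx}{\hspace{10mm}$\vartriangleleft$}

\begin{document}
\title{The Whitney extension theorem for Sobolev jets:\\ the optimal class of spaces and sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
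\maketitle

\begin{abstract}
For $p>n$, Shvartsman represented the Sobolev space $L^m_p(\RN)$ as a union of spaces of Lipschitz type, and described its jets on a closed set by a sharp maximal function. We find the exact scope of these theorems. Let $n\ge2$ and let $X$ be a rearrangement invariant space such that $\nabla^mF\in X$ forces $F\in C^{m-1}$. Each theorem holds with $X$ in place of $L_p$ if and only if the lower Boyd index of $X$ exceeds $n$. For every other such $X$, including the endpoint $L_{n,1}$, one explicit closed set admits no bounded linear extension operator.

We also find the order, in both $n$ and $p$, of the two best constants in the $L_p$ criterion. For the Euclidean norm they are $n^{(m-2)_+/2}$ and $p/(p-n)$. For the $\ell_r$-norm, $1\le r\le2$, the first one is $n^{(m/r-1)_+}$. The proofs rest on pointwise estimates for extensions.
\end{abstract}
\tableofcontents

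\section{Introduction.}

Let $m\ge1$ and let $E\subset\RN$ be a non-empty closed set. A {\it jet} on $E$ is a family $J=\{P_x:x\in E\}$ of polynomials of degree at most $m-1$. A function $F\in C^{m-1}(\RN)$ {\it extends} $J$ if $P_x$ is its Taylor polynomial at $x$ for all $x\in E$. Given a norm $\|\cdot\|$ on $\RN$, we measure derivatives in two ways:
$$
\nabla^kF(x):=\Big(\sum_{|\beta|=k}|D^\beta F(x)|^2\Big)^{1/2},\qquad
\|D^kF(x)\|:=\sup_{\|v\|\le1}|\partial_v^kF(x)|.
$$
Unless another norm is named, $\|\cdot\|$ is the uniform norm $|\cdot|_\infty$. The {\it sharp maximal function} of $J$ is
\begin{equation}\label{JS}
\JS(x):=\sup_{y,z\in E,\ y\ne z}\ \max_{0\le k\le m-1}
\frac{\|D^k(P_y-P_z)(y)\|}{(\|x-y\|+\|x-z\|)^{m-k}},\qquad x\in\RN .
\end{equation}

For a Banach function space $X$ on $\RN$, let $L^mX$ consist of all $F\in W^m_{1,loc}(\RN)$ with $\nabla^mF\in X$. Let $\|J\|_{m,X}$ be the infimum of $\|\nabla^mF\|_X$ over the extensions $F\in L^mX$ of $J$.

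Let $Q_{xy}$ be the cube with center $x$ and side $2\|x-y\|$. For $h\ge0$ put
$$
\delta(x,y:h):=\|x-y\|\Big(\frac1{|Q_{xy}|}\int_{Q_{xy}}h^n\Big)^{1/n},
$$
and let $d(x,y:h)$ be the infimum of $\sum_i\delta(x_i,x_{i+1}:h)$ over finite chains from $x$ to $y$. As usual, $\|w\|_{A_1}\le\eta$ means that on every cube the mean of $w$ is at most $\eta$ times its essential infimum. Consider three statements about $X$.

\begin{itemize}
\item[(L)] For some $\eta>0$, a function $F\in C^{m-1}(\RN)$ lies in $L^mX$ exactly when there is a non-negative $h\in X$ with $\|h^n\|_{A_1}\le\eta$ and
\begin{equation}\label{LIP}
|D^\beta F(x)-D^\beta F(y)|\le d(x,y:h),\qquad |\beta|=m-1,\quad x,y\in\RN.
\end{equation}
Moreover, $\|\nabla^mF\|_X\sim\inf\|h\|_X$.
\item[(M)] For every $E$, a jet $J$ on $E$ has an extension in $L^mX$ exactly when $\JS\in X$. Moreover, $\|J\|_{m,X}\sim\|\JS\|_X$ with constants independent of $E$ and $J$.
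\item[(E)] For every $E$ there is a bounded linear extension operator from the space $\{J:\|J\|_{m,X}<\infty\}$ to $L^mX$.
\end{itemize}

For $X=L_\infty$, statements (M) and (E) are the theorem of Whitney \cite{W} and Glaeser \cite{G}. For $X=L_p$, $n<p<\infty$, all three are due to Shvartsman, with unspecified constants depending on $m,n$ and $p$. See \cite[Theorems 1.4, 1.8 and 5.3]{Sh2}, the later version \cite{Sh3}, and \cite{Sh1} for $m=1$. For $L_p$ with $p\le n$ and $n\ge 2$ the jets are not defined at every point, and the trace problem takes a different form; see Tyulenev \cite{T}.

We answer two questions about these results: for which spaces $X$ do they hold, and what are the best constants?

Let $X$ be a rearrangement invariant (r.i.) Banach function space in the sense of \cite{BS}. Put $\|g\|_{n,1}:=\int_0^\infty|\{|g|>\tau\}|^{1/n}d\tau$. By Stein's theorem \cite{St}, a function $u$ with gradient locally in the Lorentz space $L_{n,1}$ has a continuous representative, and
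\begin{equation}\label{ST}
\osc_Qu\le C(n)\,\|\chi_Q\nabla u\|_{n,1}\qquad\text{for every cube }Q.
\end{equation}
Hence $L^mX\subset C^{m-1}(\RN)$ provided
\begin{equation}\label{H}
\sup\{\|g\|_{n,1}:\ \|g\|_X\le1,\ |\{g\ne0\}|\le1\}<\infty .
\end{equation}
This condition is also necessary, cf. Cianchi and Pick \cite{CP}. It thus describes the r.i. spaces for which the pointwise extension problem makes sense. The lower Boyd index $p_X$ is defined by
$$
\frac n{p_X}=\lim_{\lambda\to\infty}\frac{\log N_X(\lambda)}{\log\lambda}
=\inf_{\lambda>1}\frac{\log N_X(\lambda)}{\log\lambda},\qquad
N_X(\lambda):=\sup_{\|g\|_X\le1}\|g(\cdot/\lambda)\|_X .
$$

Fix a locally finite family of disjoint closed cubes $Q_e$, with centers $a_e$ and sides $R_e\in\{2^{-i}:i\ge0\}$, in which each of these sides occurs infinitely often. Let
$$
E_0:=\RN\setminus\bigcup_e\big(\operatorname{int}Q_e\setminus\{a_e\}\big).
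$$
Our first main result is the following.

\begin{theorem}\label{RI}
Let $n\ge2$, $m\ge1$, and let $X$ be an r.i. space satisfying (\ref{H}). Then each of the statements {\rm(L), (M), (E)} is equivalent to the inequality $p_X>n$. If $p_X\le n$, there is no bounded linear extension operator for the set $E_0$.
\end{theorem}

\begin{remark}{\em
The negative part covers $L_{n,1}$, the Orlicz spaces $L_n(\log L)^a$ with $a>n-1$, and $L_q\cap L_p$ with $q\le n<p$. It shows that no linear method can replace Whitney's there. The classical example of a trace space without a linear extension is Peetre's \cite{P}, for $W^1_1$ and a hyperplane. In Theorem \ref{RI} the functions are of class $C^{m-1}$, and the obstruction comes from isolated points.\rbx}
\end{remark}

The positive part of Theorem \ref{RI} rests on an estimate in which neither $X$ nor the dimension appears.

\begin{theorem}\label{LIN}
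For every $E$ there is a linear operator $T$, defined on all jets with $\JS\in L_{n,1}$ locally, such that $TJ\in W^m_{1,loc}(\RN)$ extends $J$ and
$$
\nabla^m(TJ)\le C(m)\,\JS\qquad\text{a.e. on }\RN.
$$
\end{theorem}

The quantity $\mathcal N_{m,p}(J)$ of \cite[Theorem 1.8]{Sh2} is at least $\|\JS\|_{L_p}/(m-1)!$. So, in the norms of that paper, the extension inequality holds with a constant {\it independent of $n$ and $p$}.

To compare the constants in the two directions we use one norm for both distances and derivatives. Let $Y=(\RN,\|\cdot\|)$ be any normed space, and let $\|J\|_{m,p,Y}$ be the infimum of $(\int\|D^mF\|^p)^{1/p}$ over the extensions $F$ of $J$. Let $\Ac(Y)=\Ac_{m,p}(Y)$ and $\Bc(Y)=\Bc_{m,p}(Y)$ be the least constants such that, for all $E$ and $J$,
$$
\|J\|_{m,p,Y}\le\Ac(Y)\,\|\JS\|_{L_p},\qquad \|\JS\|_{L_p}\le\Bc(Y)\,\|J\|_{m,p,Y}.
$$
Our second main result determines their order.

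\begin{theorem}\label{SHARP}
Let $m,n\ge1$ and $n<p<\infty$. The following hold with constants depending only on $m$.

(a) For the Euclidean norm,
$$
\Ac(\ell_2^n)\sim n^{(m-2)_+/2},\qquad \Bc(\ell_2^n)\sim\frac p{p-n}.
$$

(b) For every $Y$ we have $c\,n^{(m-2)_+/2}\le\Ac(Y)\le Cn^{m-1}$ and $\Bc(Y)\le Cp/(p-n)$.

(c) If $1\le r\le2$, then $\Ac(\ell_r^n)\sim n^{(m/r-1)_+}$.

(d) If $2\le r\le\infty$ and $m\ge2$, then $\Ac(\ell^n_r)\le C\min\{r,\log2n\}\,n^{(m-2)/2}$. For $m=2$ the reverse inequality holds as well.
\end{theorem}

Thus for $m=1,2$ and $p\ge2n$ the Euclidean trace norm equals $\|\JS\|_{L_p}$ up to {\it absolute} constants. For $m\ge3$ no choice of norm achieves this. Among all norms, $\ell_2$ has the smallest extension constant and $\ell_1$ the largest, up to factors depending on $m$.

The upper bounds for $\Ac$ follow from a second pointwise estimate, in which one extension serves all $p$ at once.

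\begin{theorem}\label{PW}
Let $1\le\alpha\le\min\{2,m\}$ and $S,s\ge1$. Suppose that for all $x,v\in\RN$
\begin{equation}\label{SM}
\|x+v\|^\alpha+\|x-v\|^\alpha\le2\|x\|^\alpha+2S\|v\|^\alpha ,
\end{equation}
and that, in some linear coordinates,
\begin{equation}\label{CUBE}
|v|_2/s\le\|v\|\le|v|_\infty .
\end{equation}
Then every jet with $\JS\in L_{n,1}$ locally has an extension $F\in W^m_{1,loc}(\RN)$ such that
$$
\|D^mF\|\le C(m)\,S\,s^{m-\alpha}\JS\qquad\text{a.e. on }\RN.
$$
\end{theorem}

\begin{remark}{\em
The closest published results on the constants concern $p=\infty$. They are dimension-free for $m=1$ (McShane \cite{McS}) and for $m=2$ in the Euclidean norm (Wells \cite{We}, Le Gruyer \cite{LG}). Wells also showed that Whitney's theorem of class $C^3$ fails in Hilbert space. Chang \cite{Ch} built a linear $C^m$-extension operator of norm $O(n^{5m/2})$, with derivatives measured by the largest partial derivative.

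Several of our tools are borrowed. Smoothing a nearest point map at the scale $\dist(x,E)$ goes back to Johnson, Lindenstrauss and Schechtman \cite{JLS}. Proposition \ref{REG} is a version, for variable polynomial fields, of the Lasry--Lions regularization \cite{LL} and of Ilmanen's insertion lemma \cite{I}. Lemma \ref{LIND} uses Lindeberg's replacement method to quantify an obstruction of the kind found in \cite{We} and by Nemirovskii and Semenov \cite{NS}. The use of the Coifman--Rochberg theorem for (L) is taken from \cite{Sh2}.\rbx}
\end{remark}

\begin{remark}{\em
Three matters are not settled here. For $m\ge3$ and $r>2$, the bounds (b) and (d) leave a factor $\min\{r,\log2n\}$, which matters only for large $r$. The extension in Theorem \ref{PW} is non-linear, and we do not determine the best constant for linear operators in its normalization. Finally, we give no substitute for (M) when $p_X\le n$.\rbx}
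\end{remark}

\section{Coarse polynomial fields and an obstacle problem.}

We begin with notation. In Sections 2--4 the norm is arbitrary unless specified, $B(x,R)$ is its closed ball, and $\UB=B(0,1)$. In these sections the constants $C,c$, and those implicit in $\sim$, depend only on $m$. All polynomials have degree at most $m-1$. We write
$$
\Delta_vf(x):=f(x+v)+f(x-v)-2f(x),\qquad |P|_{x,t}:=\max_k t^k\|D^kP(x)\|.
$$
By polarization, $|\partial_{v_1}\cdots\partial_{v_k}f|\le C\|D^kf\|\,\|v_1\|\cdots\|v_k\|$ for $k\le m$. So Taylor's formula gives
\begin{equation}\label{MOVE}
|P|_{y,t'}\le C\lambda^{m-1}|P|_{x,t}\qquad\text{if }\ \lambda\ge1,\quad \|x-y\|\le\lambda t,\quad t'\le\lambda t .
\end{equation}

\begin{definition}{\em
A {\it coarse field} $(t,\rho,\Pi)$ consists of a positive $\frac1{10}$-Lipschitz function $t$ on $\RN$, a positive function $\rho$, and polynomials $\Pi_x$, $x\in\RN$, such that for $y\in B(x,4t(x))$
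$$
C_0^{-1}\rho(x)\le\rho(y)\le C_0\rho(x),\qquad |\Pi_x-\Pi_y|_{x,t(x)}\le C_0\rho(x).
$$
The constant $C_0\ge1$ will always depend only on $m$.}
\end{definition}

For the rest of this section assume (\ref{SM}), and put
$$
\omega(x,v):=S\tau^\alpha(1+\tau)^m,\qquad\text{where }\ \tau=\|v\|/t(x).
$$
Since $\Delta_vP=2\sum_{l\ge1}\partial_v^{2l}P/(2l)!$, for all $v$ we have
\begin{equation}\label{DP}
|\Delta_vP|_{x,t(x)}\le C\omega(x,v)\,|P|_{x,t(x)} .
\end{equation}
Therefore, if $x\in B(a,4t(a))$, then $\omega(x,v)\sim\omega(a,v)$ and
\begin{equation}\label{NEAR}
|(\Pi_x-\Pi_a)(x)|\le C\rho(a),\qquad |\Delta_v(\Pi_x-\Pi_a)(x)|\le C\rho(a)\,\omega(a,v).
\end{equation}
Differences and derivatives never act on the subscript of $\Pi_x$.

\subsection{Envelopes.}

\begin{lemma}\label{ENV}
For every coarse field there is a function $u$ such that, for all $x$ and $\|w\|\le t(x)$,
$$
-C\rho(x)\le u(x)-\Pi_x(x)\le-\rho(x),\qquad \Delta_w(u-\Pi_x)(x)\ge-C\rho(x)\,\omega(x,w).
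$$
If $m=\alpha=1$, then also $u(x+w)-u(x)\ge-C\rho(x)\|w\|/t(x)$.
\end{lemma}

{\it Proof.} Let $L=C_0(C_0+1)$ and
$$
f_a(x):=\Pi_a(x)-L\rho(a)\Big(1+6C_0\frac{\|x-a\|^\alpha}{t(a)^\alpha}\Big),\qquad
u(x):=\sup_{a\in B(x,2t(x))}f_a(x).
$$
For $a\in B(x,2t(x))$ we have $t(a)\le1.2\,t(x)$ and
$$
f_a(x)-\Pi_x(x)\le-\rho(x)-6L\rho(x)\|x-a\|^\alpha/t(a)^\alpha ,
$$
while $f_x(x)-\Pi_x(x)=-L\rho(x)$. This gives the first assertion. It also shows that the supremum may be restricted to $a\in B(x,t(x)/2)$.

For such $a$ we have $\|a-(x\pm w)\|\le1.5\,t(x)\le2t(x\pm w)$, so $u(x\pm w)\ge f_a(x\pm w)$. Hence $\Delta_wu(x)\ge\inf_a\Delta_wf_a(x)$, and the second assertion follows from (\ref{DP}) and (\ref{SM}). In the same way $u(x+w)-u(x)\ge\inf_a(f_a(x+w)-f_a(x))$, which gives the third.\bx

\subsection{Two-sided bounds for second differences.}

\begin{proposition}\label{REG}
For every coarse field there is a continuous function $G$ such that, for all $x$ and $\|v\|\le t(x)$,
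$$
|G(x)-\Pi_x(x)|\le C\rho(x),\qquad|\Delta_v(G-\Pi_x)(x)|\le CS\rho(x)\big(\|v\|/t(x)\big)^\alpha .
$$
\end{proposition}

{\it Proof. Step 1: the obstacle problem.} Apply Lemma \ref{ENV} to $\Pi$ and to $-\Pi$. We obtain $C_1\ge1$ and functions $u<U$, both within $C_1\rho(x)$ of $\Pi_x(x)$ at each $x$, such that for $\|v\|\le t(x)$
\begin{equation}\label{UU}
\Delta_v(u-\Pi_x)(x)\ge-C_1\rho(x)\omega(x,v),\qquad \Delta_v(U-\Pi_x)(x)\le C_1\rho(x)\omega(x,v).
\end{equation}

Let $K\ge C_1$ be a large constant, to be fixed in Step 3. The other constants in Steps 1--3 do not depend on $K$. By (\ref{DP}), for $v,w\ne0$ the triples
$$
(t,\,K\rho\,\omega(\cdot,v),\,\Delta_v\Pi)\qquad\text{and}\qquad(t,\,C_1\rho\,\omega(\cdot,w),\,-\Delta_w\Pi)
$$
are coarse fields with a constant independent of $K,v,w$. Lemma \ref{ENV}, with a change of sign in the second case, gives functions $b_v$ and $\bar b_w$ such that
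\begin{align}
-CK\rho(x)\omega(x,v)&\le b_v(x)-\Delta_v\Pi_x(x)\le-K\rho(x)\omega(x,v),\label{B1}\\
C_1\rho(x)\omega(x,w)&\le\bar b_w(x)-\Delta_w\Pi_x(x)\le C\rho(x)\omega(x,w).\label{B2}
\end{align}
It also bounds $\Delta_w(b_v-\Delta_v\Pi_x)(x)$ from below and $\Delta_v(\bar b_w-\Delta_w\Pi_x)(x)$ from above. Since $\Delta_w\Delta_v\Pi_x=\Delta_v\Delta_w\Pi_x$, the polynomial terms cancel on subtraction:
\begin{equation}\label{B3}
\Delta_wb_v(x)-\Delta_v\bar b_w(x)\ge-CK\rho(x)\omega(x,v)\omega(x,w),\qquad\|v\|,\|w\|\le t(x).
\end{equation}

Let $\Fc$ be the family of all functions $\varphi\le U$ on $\RN$ with
$$
\Delta_v\varphi(x)\ge b_v(x)\qquad\text{whenever }\ 0<\|v\|\le t(x).
$$
By (\ref{UU}) and (\ref{B1}), $u\in\Fc$. Let $G$ be the pointwise supremum of $\Fc$. Taking the supremum in $2\varphi(x)\le G(x+v)+G(x-v)-b_v(x)$, we see that $G\in\Fc$. Since $u\le G\le U$, by (\ref{NEAR})
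\begin{equation}\label{GB}
|G-\Pi_a|\le C_2\rho(a)\qquad\text{on }B(a,4t(a)).
\end{equation}
The lower bound for $\Delta_v(G-\Pi_x)(x)$ follows from (\ref{B1}). It remains to prove the upper bound.

\smallskip
{\it Step 2: a competitor.} Fix $w\ne0$ and $\nu>0$. Put
$$
G_w(x):=\tfrac12\big(G(x+w)+G(x-w)-\bar b_w(x)\big),\qquad Z:=G_w-G=\tfrac12(\Delta_wG-\bar b_w).
$$
On the set $\Omega:=\{x:t(x)\ge\|w\|\}$ we have $\Delta_wU\le\bar b_w$ by (\ref{UU}) and (\ref{B2}), so $G_w\le U$ there. Also $Z\le2C_2\rho$ on $\Omega$, by (\ref{GB}) and (\ref{B2}). Hence there is a least finite $\Theta\ge0$ with
$$
Z(x)\le\Theta\rho(x)(\omega(x,w)+\nu),\qquad x\in\Omega .
$$

Fix $a\in\Omega$. Until the end of Step 3 write $t=t(a)$, $\rho=\rho(a)$, $\Pi=\Pi_a$ and $\bar\omega=\omega(a,w)+\nu$. Let $C_3$ be a constant such that $\rho(x)(\omega(x,w)+\nu)\le C_3\rho\bar\omega$ on $B(a,4t)$. Put
$$
M:=8C_2C_3,\qquad\theta:=(C_3\Theta/M+L)\,\bar\omega ,
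$$
where $L\ge50$ will be fixed in Step 3. We claim that
\begin{equation}\label{CLAIM}
Z(a)\le4C_2\rho\,\theta .
\end{equation}

This is clear if $\theta>\frac12$, so let $\theta\le\frac12$. Then $\omega(a,w)\le\frac1{100}$. Thus $\|w\|\le t/10$ and $B(a,3t)\subset\Omega$. On $B(a,3t)$ define
$$
\psi(x):=\Pi(x)-\rho\big(C_2+M\|x-a\|^\alpha/t^\alpha\big),\qquad W:=(1-\theta)G_w+\theta\psi .
$$
By (\ref{GB}), $\psi\le G$, so $W\le U$. If $t\le\|x-a\|\le3t$, then
\begin{equation}\label{OUT}
(W-G)(x)=(1-\theta)Z(x)+\theta(\psi-G)(x)\le C_3\Theta\rho\bar\omega-\theta M\rho\le0 .
\end{equation}
In Step 3 we show that
\begin{equation}\label{SUB}
\Delta_vW(x)\ge b_v(x)\qquad\text{for }\ x\in B(a,t),\quad0<\|v\|\le t(x).
\end{equation}

Let $\varphi=\max\{G,W\}$ on $B(a,3t)$ and $\varphi=G$ elsewhere. Where $\varphi(x)=G(x)$ we have $\Delta_v\varphi(x)\ge\Delta_vG(x)$. Any other point lies in $B(a,t)$ by (\ref{OUT}), and there $\Delta_v\varphi(x)\ge\Delta_vW(x)$ for $\|v\|\le t(x)$. So $\varphi\in\Fc$, and therefore $W(a)\le G(a)$. This gives $(1-\theta)Z(a)\le\theta(G-\psi)(a)\le2C_2\rho\theta$, proving (\ref{CLAIM}).

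\smallskip
{\it Step 3: proof of (\ref{SUB}).} By (\ref{B1}) and (\ref{NEAR}), there is $c_1>0$ such that for large $K$
\begin{equation}\label{GAP}
b_v(x)\le\Delta_v\Pi(x)-2c_1K\rho\,\omega(a,v).
\end{equation}

{\it The first case: $\|v\|\ge t/2$.} Here $\omega(a,v)\ge\frac14$. By (\ref{GB}), (\ref{B2}) and (\ref{NEAR}), $|W-\Pi|\le C\rho$ on $B(a,3t)$. So $\Delta_vW(x)\ge\Delta_v\Pi(x)-C\rho$, and (\ref{SUB}) follows from (\ref{GAP}) for large $K$.

{\it The second case: $\|v\|<t/2$.} Now $\|v\|\le t(x\pm w)$, so $\Delta_vG(x\pm w)\ge b_v(x\pm w)$. By (\ref{B3}),
$$
\Delta_vG_w(x)\ge b_v(x)+\tfrac12\big(\Delta_wb_v(x)-\Delta_v\bar b_w(x)\big)\ge b_v(x)-C_4K\rho\,\omega(a,v)\,\bar\omega .
$$
By (\ref{SM}) and (\ref{GAP}), for $K\ge2M/c_1$,
$$
\Delta_v\psi(x)\ge\Delta_v\Pi(x)-2M\rho\,\omega(a,v)\ge b_v(x)+c_1K\rho\,\omega(a,v).
$$
Hence $\Delta_vW(x)-b_v(x)\ge K\rho\,\omega(a,v)(c_1\theta-C_4\bar\omega)\ge0$ provided $L\ge C_4/c_1$. We now fix $K$ and $L$, depending only on $m$, to meet these requirements.

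\smallskip
{\it Step 4: conclusion.} Inequality (\ref{CLAIM}) holds for all $a\in\Omega$. Thus $\Theta\le\Theta/2+4C_2L$, that is, $\Theta\le8C_2L$. Letting $\nu\to0$ and using (\ref{B2}), we get $\Delta_w(G-\Pi_a)(a)\le C\rho(a)\omega(a,w)$ for $\|w\|\le t(a)$, as required.

Finally, $G$ is locally bounded, and $\Delta_vG\to0$ locally uniformly as $v\to0$. Its continuity follows by letting $v\to0$ and then $N\to\infty$ in the identity
$$
G(x+v)-G(x)=\frac{G(x+Nv)-G(x)}N-\sum_{i=1}^{N-1}\Big(1-\frac iN\Big)\Delta_vG(x+iv).
$$
The proposition is proved.\bx

\section{Pointwise estimates: proofs of Theorems \ref{LIN} and \ref{PW}.}

We treat two cases together. In each we attach a function $G$ to a coarse field, and we fix a number $\Lambda\ge1$ and a size $[f]_k$ of the $k$-th derivative.

\smallskip
{\it The linear case} (Theorem \ref{LIN}). Here $[f]_k=\nabla^kf$, $\Lambda=1$ and $G(x)=\Pi_x(x)$. For the fields used below this function is measurable.

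{\it The non-linear case} (Theorem \ref{PW} with $m\ge2$). Here $[f]_k=\|D^kf\|$, $\Lambda=Ss^{m-\alpha}$, and $G$ is given by Proposition \ref{REG}. We use the coordinates from (\ref{CUBE}).

\smallskip
In both cases $[-1,1]^n\subset\UB$. In both, the usual estimates for derivatives of products, and of compositions with a function of one variable, hold for $[\,\cdot\,]_k$ with constants depending only on $m$. For $\|D^kf\|$ this is seen by restricting to lines. For $\nabla^kf$ it holds because $\nabla^kf$ is within a factor $\sqrt{k!}$ of the Hilbert--Schmidt norm of the tensor $D^kf$, and that norm is multiplicative on tensor products.

\subsection{Smoothing at one scale.}

Let $\kappa_0$ be the probability density on $(-1,1)$ proportional to $\exp(-1/(1-\tau^2))$, and let $\kappa(y)=\prod_i\kappa_0(y_i)$. Put
$$
A_Rg(x):=\sum_{i=1}^m(-1)^{i-1}\binom mi\int g\Big(x+\frac{iR}m\,y\Big)\kappa(y)\,dy .
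$$
Since $m$-th differences of our polynomials vanish, $A_RP=P$.

\begin{lemma}\label{KER}
If $g$ is measurable and locally bounded, and $0\le k\le m$, then
$$
\nabla^kA_Rg(x)\le CR^{-k}\sup_{B(x,R)}|g| .
$$
Under (\ref{CUBE}) we also have $\|D^kA_Rg(x)\|\le C(s/R)^k\sup_{B(x,R)}|g|$.
\end{lemma}

{\it Proof.} The functions $D^\beta\kappa/\kappa$, $|\beta|=k$, have norm at most $C$ in $L_2(\kappa\,dy)$. Two of them are orthogonal if their multiindices have different supports, because $\int\kappa_0^{(j)}=0$ for $j\ge1$. At most $2^k$ multiindices of order $k$ share a support. Hence
$$
\int\Big|\sum_{|\beta|=k}c_\beta D^\beta\kappa\Big|\,dy\le\Big\|\sum_{|\beta|=k} c_\beta\frac{D^\beta\kappa}\kappa\Big\|_{L_2(\kappa\,dy)}\le C\Big(\sum c_\beta^2\Big)^{1/2},
$$
and the first estimate follows by duality. The second follows from the first and the inequality $|\partial_v^kf|\le\sqrt{k!}\,|v|_2^k\,\nabla^kf$.\bx

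\begin{lemma}\label{ONE}
If $t(x)/8\le R\le t(x)/2$, then
$$
[A_RG-\Pi_x]_k(x)\le C\Lambda^{k/m}\rho(x)R^{-k},\qquad0\le k\le m.
$$
\end{lemma}

{\it Proof.} Let $g=G-\Pi_x$ and $\rho=\rho(x)$. Then $A_RG-\Pi_x=A_Rg$, and $|g|\le C\rho$ on $B(x,4t(x))$. In the linear case Lemma \ref{KER} finishes the proof.

In the non-linear case, Proposition \ref{REG} and (\ref{NEAR}) give $|\Delta_wg|\le CS\rho(\|w\|/R)^\alpha$ on $B(x,2R)$ for $\|w\|\le R$. Fix a unit vector $v$. Let $\sigma=R/s$ and
$$
\tilde g(y):=\int_{-1}^1(1-|\tau|)\,g(y+\tau\sigma v)\,d\tau .
$$
Then $\tilde g-g=\int_0^1(1-\tau)\Delta_{\tau\sigma v}g\,d\tau$ and $\sigma^2\partial_v^2\tilde g=\Delta_{\sigma v}g$. Both functions are bounded by $CS\rho s^{-\alpha}$ on $B(x,2R)$. By Lemma \ref{KER}, on $B(x,R)$ we have $|A_Rg|\le C\rho$ and
$$
|\partial_v^mA_Rg|\le|\partial_v^mA_R(g-\tilde g)|+|\partial_v^{m-2}A_R\partial_v^2\tilde g|\le C\Lambda\rho R^{-m}.
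$$
Consider $\tau\mapsto A_Rg(x+\tau v)$ on the interval $|\tau|\le R\Lambda^{-1/m}$. By these two bounds, its Taylor polynomial of degree $m-1$ is at most $C\rho$ in absolute value there. This bounds the coefficients and gives the estimates for $0<k<m$.\bx

\subsection{Gluing the scales.}

\begin{proposition}\label{GLUE}
There are smooth functions $\varphi_j$, $j\in\mathbf Z$, depending only on $t$ and the norm, such that the locally finite sum $F=\sum_j\varphi_jA_{2^{j-1}}G$ satisfies
\begin{equation}\label{FE}
[F-\Pi_x]_k(x)\le C\Lambda^{k/m}\rho(x)\,t(x)^{-k},\qquad 0\le k\le m,\quad x\in\RN .
\end{equation}
\end{proposition}

{\it Proof.} Consider the coarse field whose scale and weight both equal the constant $c2^j$, and whose polynomial at $x$ is the constant $t(x)$. For small $c$, Lemma \ref{ONE} applied to this field gives a smooth $t_j$ with
$$
|t_j-t|\le2^{j-2},\qquad[t_j]_k\le C\Lambda^{k/m}2^{j(1-k)},\quad1\le k\le m .
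$$
Fix a smooth $\chi$ on $\R$ equal to $0$ on $(-\infty,\frac54]$ and to $1$ on $[\frac74,\infty)$. Put $\chi_j=\chi(2^{-j}t_j)$ and $\varphi_j=\chi_j-\chi_{j+1}$.

We have $\chi_j=0$ where $t\le2^j$, and $\chi_j=1$ where $t\ge2^{j+1}$. So $\sum\varphi_j=1$, and $\varphi_j$ is supported in $\{2^j\le t\le2^{j+2}\}$. By the chain rule, $[\varphi_j]_k\le C\Lambda^{k/m}2^{-jk}$. Near $x$ the sum
$$
F-\Pi_x=\sum_j\varphi_j\,(A_{2^{j-1}}G-\Pi_x)
$$
has at most three terms. The Leibniz rule and Lemma \ref{ONE} give (\ref{FE}).\bx

In the remaining case $m=1$ of Theorem \ref{PW} we put $\Lambda=1$ and take $F=u$ from Lemma \ref{ENV}. By the last assertion of that lemma, $u$ is locally Lipschitz. It satisfies (\ref{FE}) with $[f]_k=\|D^kf\|$, everywhere for $k=0$ and almost everywhere for $k=1$.

\subsection{The extension.}

Let $J$ be a jet with $\JS\in L_{n,1}$ locally. If all $P_y$ coincide, their common value is the required extension, and the linear construction below returns it. Assume that they do not.

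Fix $\ve>0$ and put $t(x):=(\dist(x,E)+\ve)/10$. Define $H_\ve$ by formula (\ref{JS}) with $\|x-y\|+\|x-z\|$ replaced by
$$
R=\|x-y\|+\|x-z\|+\ve .
$$
Then $0<H_\ve\le\JS$. We have $R\ge10t(x)$, and moving $x$ by at most $4t(x)$ changes $R$ by at most $8t(x)$. Hence $H_\ve\sim H_\ve(x)$ on $B(x,4t(x))$. In particular $H_\ve$ is finite everywhere.

Put $\rho=H_\ve t^m$. If $y,z\in E\cap B(x,18t(x))$, then $10t(x)\le R\le46t(x)$, so by (\ref{MOVE})
\begin{equation}\label{PYZ}
|P_y-P_z|_{x,t(x)}\le C|P_y-P_z|_{y,R}\le CH_\ve(x)R^m\le C\rho(x).
\end{equation}
Let $a(x)$ be the first point of a fixed dense sequence in $E$ with $\|x-a(x)\|<10t(x)$, and put $\Pi_x=P_{a(x)}$. If $x'\in B(x,4t(x))$, then $a(x')\in B(x,18t(x))$. So $(t,\rho,\Pi)$ is a coarse field.

Let $F_\ve$ be the function satisfying (\ref{FE}) for this field. Taking $k=m$, we get
\begin{equation}\label{TOP}
[F_\ve]_m\le C\Lambda H_\ve\le C\Lambda\JS .
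\end{equation}
Let $x\in E$, so that $t(x)=\ve/10$. By (\ref{FE}) and (\ref{PYZ}), the derivatives of $F_\ve-P_x$ of order $k\le m-1$ at $x$ are $O(\ve^{m-k}H_\ve(x))$. They tend to zero as $\ve\to0$, because
$$
\ve H_\ve(x)\le C\ve\inf_{B(x,t(x))}\JS\le C|\UB|^{-1/n}\|\JS\|_{L_n(B(x,\ve))}\to0 .
$$

By (\ref{TOP}) and (\ref{ST}), the derivatives of order $m-1$ of the functions $F_\ve$ are equicontinuous on compact sets. So the sequence $F_{1/i}$ is relatively compact in $C^{m-1}_{loc}(\RN)$. Let $F$ be its limit along a fixed free ultrafilter. Then $F$ extends $J$.

Let $\mathcal D=\sum_{|\beta|=m}c_\beta D^\beta$ with $\sum c_\beta^2=1$ in Theorem \ref{LIN}, and let $\mathcal D=\partial_v^m$ with $\|v\|=1$ in Theorem \ref{PW}. By (\ref{TOP}), $|\int F\,\mathcal D\phi|\le C\Lambda\int\JS|\phi|$ for all test functions $\phi$. Thus $\mathcal DF$ is a function and $|\mathcal DF|\le C\Lambda\JS$ a.e. Using a countable dense set of such $\mathcal D$, we obtain $F\in W^m_{1,loc}$ and $[F]_m\le C\Lambda\JS$ a.e.

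In the linear case $t$, $a(x)$ and $\varphi_j$ do not depend on $J$. So $F_\ve$, and with it $TJ:=F$, is linear in $J$. Theorems \ref{LIN} and \ref{PW} are proved.\bx

\section{The best constants: a proof of Theorem \ref{SHARP}.}

\subsection{Upper bounds.}

We apply Theorem \ref{PW} three times.

Every norm satisfies (\ref{SM}) with $\alpha=S=1$. By John's theorem it satisfies (\ref{CUBE}) with $s=n$. So $\Ac(Y)\le Cn^{m-1}$, which also settles the upper bound for $m=1$.

Let $m\ge2$ and $1\le r\le2$. The norm $n^{-1/r}|\cdot|_r$ is isometric to that of $\ell^n_r$. It satisfies (\ref{CUBE}) with $s=n^{1/r}$, and (\ref{SM}) with $\alpha=r$, $S=1$ by Clarkson's inequality. So $\Ac(\ell_r^n)\le Cn^{m/r-1}$.

For $2\le r<\infty$ the same norm satisfies (\ref{CUBE}) with $s=\sqrt n$, and (\ref{SM}) with $\alpha=2$, $S=r-1$; see \cite{BCL}. If $r_0:=\max\{2,\log n\}\le r\le\infty$, the norms $|\cdot|_r$ and $|\cdot|_{r_0}$ differ by a factor of at most $e$. This proves the inequality in (d).

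\smallskip
We turn to $\Bc$. Let $\Mc$ be the centered maximal operator over the balls of $Y$, and let $\Mc_qg=(\Mc|g|^q)^{1/q}$. The weak type constant of $\Mc$ is at most $3^n$, so the usual proof of the maximal theorem gives
\begin{equation}\label{MAX}
\|\Mc_qg\|_{L_p}\le3^{n/p}\,2^{1/q}\Big(\frac p{p-q}\Big)^{1/p}\|g\|_{L_p},\qquad0<q<p .
\end{equation}
If $F$ extends $J$, then $D^k(P_y-P_z)(y)=D^k(F-P_z)(y)$. Taylor's formula on the segment $[z,y]$ therefore yields
\begin{equation}\label{TAY}
\JS(x)\le C\sup_{R>0,\ \|v\|\le1}R^{-1}\osc_{B(x,R)}\partial_v^{m-1}F .
\end{equation}

\begin{lemma}\label{TR}
If $q>n$ and $F\in W^m_{q,loc}(\RN)$ extends $J$, then
$$
\JS\le C\Big(\frac q{q-n}\Big)^{1-1/q}\Mc_q\|D^mF\| .
$$
\end{lemma}

{\it Proof.} Let $u=\partial_v^{m-1}F$ with $\|v\|\le1$, and let $g=\|D^1u\|\le C\|D^mF\|$. Let $\bar u(y)$ be the mean of $u$ over $B(y,R)$. Integration along the rays from $y$ and H\"older's inequality give
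$$
|u(y)-\bar u(y)|\le\frac1{n|\UB|}\int_{B(y,R)}\frac{g(z)\,dz}{\|z-y\|^{n-1}}
\le R\Big(\frac{q-1}{q-n}\Big)^{1-1/q}\Big(\frac1{|B(y,R)|}\int_{B(y,R)}g^q\Big)^{1/q}.
$$
For $y\in B(x,R)$ the last factor is at most $2^{n/q}\Mc_qg(x)\le2\Mc_qg(x)$. The same quantity bounds $\|D^1\bar u(y)\|$. So $\osc_{B(x,R)}u\le CR\,(q/(q-n))^{1-1/q}\Mc_qg(x)$, and (\ref{TAY}) applies.\bx

Take $q=(n+p)/2$. Both $q/(q-n)$ and $p/(p-q)$ are at most $2p/(p-n)$, and $1-1/q+1/p\le1$. Lemma \ref{TR} and (\ref{MAX}) now give $\Bc(Y)\le Cp/(p-n)$.

\subsection{Lower bounds.}

We start with $\Bc(\ell_2^n)$. Let $\gamma=1-n/p$. Fix a smooth $\zeta$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$, and put $F(x)=x_1^{m-1}\zeta(|x|_2^{2\gamma})$.

For $1\le k\le m$ we have $\|D^k(|x|_2^{2\gamma})\|\le C\gamma|x|_2^{2\gamma-k}$. In every term of $D^mF$ at least one derivative falls on the second factor. So $\|D^mF\|\le C\gamma|x|_2^{2\gamma-1}\chi_{\UB}$, and
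$$
\int\|D^mF\|^p\le(C\gamma)^p\,|\UB|\,\frac n{\gamma p}\le(C\gamma)^p\,\frac{|\UB|}\gamma .
$$
Let $J$ be the jet of $F$ on $E=\{0,e_1\}$, so that $P_0=x_1^{m-1}$ and $P_{e_1}=0$. Then $\JS(x)\ge\frac13\min\{1,1/|x|_2\}$, whence $\int(\JS)^p\ge3^{-p}|\UB|/\gamma$. Thus $\Bc(\ell_2^n)\ge c/\gamma=cp/(p-n)$.

\smallskip
Next we show that $\Ac(Y)\ge\frac12$ for $m=1$. Let $E=\RN$, and let $J$ be the function equal to $\dist(\|x\|,N^{-1}\mathbf Z)$ on $\UB$ and to $0$ elsewhere. Then $\|J\|_{1,p,Y}=|\UB|^{1/p}$. Also $\JS\le1$ everywhere, and $\JS(x)\le1/(N\|x\|)$ for $\|x\|\ge2$. So $\|\JS\|_{L_p}\le2|\UB|^{1/p}+o(1)$ as $N\to\infty$.

\begin{lemma}\label{LIND}
Let $m\ge2$, $1\le d\le n$ and $\delta>0$. Let $v_1,\dots,v_d\in\UB$ satisfy $\|\sum k_iv_i\|\ge\delta$ for all odd integers $k_1,\dots,k_d$. Then $\Ac(Y)\ge c\,\delta^m/d$.\end{lemma}

{\it Proof.} Consider the points $\delta^{-1}\sum k_iv_i$ with $k_i\in\{0,\dots,m\}$. Let $Z_0$ consist of those with all $k_i$ even, and $Z_1$ of those with all $k_i$ odd. Then $\dist(Z_0,Z_1)\ge1$. Let $J$ be the constant polynomial $1$ on $Z_0+\frac14\UB$, and $0$ on $Z_1+\frac14\UB$.

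We have $\JS(x)\le4^m(1+\dist(x,Z_0))^{-m}$. Since $mp>2n$, $\int(1+\|x\|)^{-mp}dx\le2|\UB|$. As $\#Z_0\le(m+1)^n$ and $p>n$, we obtain
$$
\|\JS\|_{L_p}\le C|\UB|^{1/p}.
$$

Let $F$ extend $J$, and let $\bar F(x)$ be its mean over $B(x,\frac14)$. Then $\bar F=1$ on $Z_0$ and $\bar F=0$ on $Z_1$. By H\"older's inequality,
$$
K:=\sup\|D^m\bar F\|\le4|\UB|^{-1/p}\Big(\int\|D^mF\|^p\Big)^{1/p}.
$$
Let $\xi_i,\eta_i$ be independent random variables taking the value $k$ with probability $2^{1-m}\binom mk$, where $k$ is even for $\xi_i$ and odd for $\eta_i$. For any $f$, the difference $\mathbf Ef(\xi_i)-\mathbf Ef(\eta_i)$ is $\pm2^{1-m}$ times the $m$-th difference of $f$ with step $1$. Replacing the $\xi_i$ by the $\eta_i$ one at a time, we get
$$
1=\mathbf E\bar F\Big(\delta^{-1}\sum\xi_iv_i\Big)-\mathbf E\bar F\Big(\delta^{-1}\sum\eta_iv_i\Big)\le d\,\delta^{-m}K .
$$
So $\|J\|_{m,p,Y}\ge|\UB|^{1/p}\delta^m/(4d)$, proving the lemma.\bx

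For $\ell_r^n$ the standard basis gives $d=n$ and $\delta=n^{1/r}$. This proves the lower bounds for $\Ac$ in (a) and (c).

For (b) we apply a theorem of Bourgain and Szarek \cite{BSz} to $Y^*$. It provides $d\ge n/2$ and $f_1,\dots,f_d\in Y^*$ with $|\lambda|_\infty\le\|\sum\lambda_if_i\|\le C|\lambda|_2$ for all $\lambda\in\R^d$, where $C$ is absolute. By the Hahn--Banach theorem there are $v_i\in\UB$ biorthogonal to the $f_i$. Then
$$
|k|_2^2=\Big(\sum k_if_i\Big)\Big(\sum k_iv_i\Big)\le C|k|_2\Big\|\sum k_iv_i\Big\| ,
$$
so Lemma \ref{LIND} applies with $\delta=c\sqrt d$.

Finally, let $m=2$, $r\ge2$ and $n\ge2$; the case $n=1$ is contained in (b). Put $d=\lfloor\min\{r,\log_2n\}\rfloor$. Index $2^d$ of the coordinates by $\epsilon\in\{\pm1\}^d$, and let $v_i$ have entries $2^{-d/r}\epsilon_i$ there and $0$ elsewhere. Then $|v_i|_r=1$ and $|\sum k_iv_i|_r\ge\frac12\sum|k_i|$. So $\Ac(\ell_r^n)\ge cd$.

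Theorem \ref{SHARP} is proved.\bx

\begin{remark}{\em
In \cite{Sh3} the criterion is stated with the function
$$
J^\flat(x)=\sup_{y\ne z}\frac{|P_y(x)-P_z(x)|}{\|x-y\|^m+\|x-z\|^m}.
$$
Theorem \ref{SHARP} holds for it too. Indeed, $J^\flat\le C\JS$ by (\ref{MOVE}). Conversely, let $P=P_y-P_z$ and $R=\|x-y\|+\|x-z\|$. Restricting $P$ to lines through $x$ and using (\ref{MOVE}), we get $|P|_{y,R}\sim|P|_{x,R}\sim\sup_{B(x,R)}|P|$. By (\ref{MOVE}) again, $|P|\ge c|P|_{y,R}$ on some ball of radius $cR$ in $B(x,2R)$. Hence $\JS\le C\Mc_{n/2}J^\flat$, and $\|\JS\|_{L_p}\le C\|J^\flat\|_{L_p}$ by (\ref{MAX}).\rbx}
\end{remark}

\section{Rearrangement invariant spaces: a proof of Theorem \ref{RI}.}

In this section $\|\cdot\|$ is the uniform norm, and constants may depend on $m$, $n$ and $X$.

\subsection{Sufficiency of the condition $p_X>n$.}

Suppose that $F\in C^{m-1}$ extends $J$ and satisfies (\ref{LIP}) with $\|h^n\|_{A_1}\le\eta$. For $y,z\in B(x,R)$,
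$$
d(y,z:h)\le\delta(y,z:h)\le\Big(\int_{B(x,3R)}h^n\Big)^{1/n}\le CR\,\Mc_nh(x).
$$
By (\ref{TAY}) and the $A_1$ condition,
\begin{equation}\label{JH}
\JS\le C\eta^{1/n}h\qquad\text{a.e.}
\end{equation}
Together with Theorem \ref{LIN}, this shows that (L) implies (M). By the same theorem, (M) implies (E).

Now let $p_X>n$; we prove (L). Choose $n<q<p<p_X$, so that $N_X(\lambda)\le C\lambda^{n/p}$ for $\lambda\ge1$. The decreasing rearrangement of a maximal function satisfies $(\Mc f)^*(\tau)\le C\tau^{-1}\int_0^\tau f^*$; see \cite[Ch.~3]{BS}. Hence
$$
(\Mc_qg)^*(\tau)\le C\Big(\int_0^1g^*(\sigma\tau)^q\,d\sigma\Big)^{1/q}\le C\sum_{k\ge1}2^{-kn/q}g^*(2^{-kn}\tau).
$$
Here $g^*(2^{-kn}\,\cdot)$ is the rearrangement of $g(\cdot/2^k)$. So $\Mc_q$ is bounded on $X$.

Given $F\in L^mX$, let $h=C'\Mc_q(\nabla^mF)$ with a large constant $C'$. Then $\|h\|_X\le C\|\nabla^mF\|_X$. The theorem of Coifman and Rochberg \cite{CR} states that $\|(\Mc f)^\theta\|_{A_1}\le C(n,\theta)$ if $0<\theta<1$ and $\Mc f<\infty$ a.e. With $\theta=n/q$ it gives $\|h^n\|_{A_1}\le\eta(n,q)$.

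By Lemma \ref{TR} with $E=\RN$,
$$
|D^\beta F(x)-D^\beta F(y)|\le\|x-y\|\,h(z)\qquad\text{for all }z\in Q_{xy},\quad|\beta|=m-1 .
$$
Averaging over $z$ and summing along chains, we obtain (\ref{LIP}).

Conversely, let $F$ and $h$ be as in (L). Then (\ref{JH}) and Theorem \ref{LIN} with $E=\RN$ give $F\in L^mX$ and $\nabla^mF\le Ch$. This proves (L).

\subsection{Necessity.}

Let $T$ be any bounded linear extension operator for $E_0$. From now on constants may depend on its norm. We must show that $p_X>n$.

Let $I=[-\frac12,\frac12]^n$, so that $Q_e=a_e+R_eI$. For a function $g$ on $I$, let $g^{[e]}(x)=g((x-a_e)/R_e)$ on $Q_e$ and $g^{[e]}=0$ elsewhere. Let $J_e$ be the jet equal to the polynomial $R_e(x-a_e)_1^{m-1}$ at $a_e$, and to zero at all other points of $E_0$.

Call $f\in C_0^\infty(\operatorname{int}I)$ a {\it model} if $f(y)=y_1^{m-1}$ near $0$. For each model $f$, the function $R_e^mf^{[e]}$ extends $J_e$. We compare models with the profiles produced by $T$:
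$$
g_e(y):=(\nabla^mTJ_e)(a_e+R_ey),\qquad y\in I .
$$
The function $y\mapsto R_e^{-1}(\partial_1^{m-1}TJ_e)(a_e+R_ey)$ equals $(m-1)!$ at $0$ and vanishes on $\partial I$. So by (\ref{ST}),
\begin{equation}\label{C0}
\int_0^\infty\mu_e(\tau)^{1/n}d\tau\ge c_0>0,\qquad\mu_e(\tau):=|\{y\in I:g_e(y)>\tau\}| .
\end{equation}

For finitely many numbers $c_e\ge0$ and any models $f_e$,
\begin{equation}\label{DIAG}
\Big\|\sum c_e\,g_e^{[e]}\Big\|_X\le C\Big\|\sum c_e(\nabla^mf_e)^{[e]}\Big\|_X .
\end{equation}
Indeed, let $\epsilon_e$ be independent random signs and let $F_\epsilon=T(\sum\epsilon_ec_eJ_e)$. Then $c_eTJ_e=\mathbf E(\epsilon_eF_\epsilon)$, so $\sum c_eg_e^{[e]}\le\mathbf E\,\nabla^mF_\epsilon$ a.e. Since the cubes are disjoint, each $\|\nabla^mF_\epsilon\|_X$ is bounded by the right hand side of (\ref{DIAG}).

The next lemma says that on many cubes $T$, like Whitney's operator, does not concentrate near the center.

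\begin{lemma}\label{GOOD}
There is $\gamma>0$ such that, for arbitrarily large $i$, infinitely many cubes of side $2^{-i}$ satisfy $\int_Ig_e\ge\gamma$.
\end{lemma}

{\it Proof.} Suppose not. Then for every $\gamma>0$ and all large $i$, all but finitely many cubes of side $2^{-i}$ have $\int_Ig_e<\gamma$.

Fix $N=2^{nl}$. We choose inductively numbers $0=\tau_0<\dots<\tau_N$ and $l\le i_1<\dots<i_N$, and families $\Ec_j$ of $2^{ni_j}/N$ cubes of side $2^{-i_j}$, such that
\begin{equation}\label{WIN}
\int_{\tau_{j-1}}^{\tau_j}\mu_e^{1/n}\ge c_0/2\qquad\text{for all }e\in\Ec_j .
\end{equation}
Given $\tau_{j-1}$, H\"older's inequality yields $\int_0^{\tau_{j-1}}\mu_e^{1/n}\le\tau_{j-1}^{1-1/n}(\int_Ig_e)^{1/n}$. By our supposition we can choose $i_j$ and $\Ec_j$ so that this is at most $c_0/4$ for $e\in\Ec_j$. Since $\Ec_j$ is finite, (\ref{C0}) then gives (\ref{WIN}) for a large $\tau_j$.

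Let $g=\sum_j\sum_{e\in\Ec_j}g_e^{[e]}$. The cubes involved have total measure $1$. By (\ref{H}), and by (\ref{DIAG}) with one fixed model,
$$
\|g\|_{n,1}\le C\|g\|_X\le C\|\chi_I\|_X .
$$
On the other hand, the function $\mu\mapsto\mu^{1/n}$ is concave, so for each $j$
$$
|\{g>\tau\}|^{1/n}\ge\Big(\frac1{N\,\#\Ec_j}\sum_{e\in\Ec_j}\mu_e(\tau)\Big)^{1/n}\ge\frac{N^{-1/n}}{\#\Ec_j}\sum_{e\in\Ec_j}\mu_e(\tau)^{1/n}.
$$
Integrating over $[\tau_{j-1},\tau_j]$ and summing in $j$, we get $\|g\|_{n,1}\ge N^{1-1/n}c_0/2$. As $n\ge2$, this is a contradiction for large $N$.\bx

Call a cube {\it good} if $\int_Ig_e\ge\gamma$. Averaging over disjoint sets is a contraction on $X$; see \cite[Ch.~2]{BS}. So for good cubes (\ref{DIAG}) gives
\begin{equation}\label{GD}
\Big\|\sum c_e\chi_{Q_e}\Big\|_X\le C\Big\|\sum c_e(\nabla^mf_e)^{[e]}\Big\|_X .
\end{equation}
Let $V_k\varphi(x)=2^k\varphi(2^kx)$. We write $\bigoplus$ for a sum of disjointly supported equimeasurable copies.

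\begin{lemma}\label{CONC}
Let $\varphi_1,\dots,\varphi_L\ge0$ be simple functions supported on sets of finite measure. For each $j$, let $(\theta_{jk})_{k\ge0}$ be a finitely supported probability vector. Then
$$
\Big\|\bigoplus_j\varphi_j\Big\|_X\le C\Big\|\bigoplus_{j,k}\theta_{jk}V_k\varphi_j\Big\|_X ,
$$
where $C$ does not depend on $L$, $\varphi_j$ or $\theta_{jk}$.
\end{lemma}

{\it Proof.} Fix $\zeta\in C_0^\infty(\operatorname{int}I)$ equal to $1$ on $\frac12I$. The models $f_k(y)=y_1^{m-1}\zeta(2^ky)$ satisfy $\nabla^mf_k\le C2^k\chi_{S_k}$, where $S_k=2^{-k}I\setminus2^{-k-1}I$. These sets are disjoint, and $|S_k|\le2^{-kn}$.

Suppose that $\varphi_j$ takes the value $c>0$ on a set of measure $\mu$. To this set assign $\lfloor\mu R^{-n}\rfloor$ good cubes of side $R$, with $c_e=c$ and the model $f_e=\sum_k\theta_{jk}f_k$. By Lemma \ref{GOOD} we can take all the cubes distinct, and $R$ so small that each group has total measure between $\mu/2$ and $\mu$.

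Then $\|\bigoplus\varphi_j\|_X\le2\|\sum c_e\chi_{Q_e}\|_X$. Also, the decreasing rearrangement of $\sum c_e(\nabla^mf_e)^{[e]}$ is at most $C$ times that of $\bigoplus\theta_{jk}V_k\varphi_j$. Now apply (\ref{GD}).\bx

Let $\varphi\ge0$ be a simple function as above, and let $N=2^{nl}$. We use Lemma \ref{CONC} twice. First we apply it to $\varphi$, with equal weights at $k=0,\dots,N-1$. Then we apply it to the $N$ functions $N^{-1}V_k\varphi$, giving the $k$-th one the unit mass at $N-k$. This yields
$$
\|\varphi\|_X\le C\Big\|\bigoplus_{k=0}^{N-1}N^{-1}V_k\varphi\Big\|_X\le C^2N^{-1}\Big\|\bigoplus_{k=0}^{N-1}V_N\varphi\Big\|_X .
$$
The sum of $N$ disjoint copies of $V_N\varphi$ is equimeasurable with $2^lV_{N-l}\varphi$. Put $\lambda=2^{N-l}>1$ and $\psi=\varphi(\lambda\,\cdot)$. We obtain
$$
\|\psi(\cdot/\lambda)\|_X\le C^2\,2^{(1-n)l}\,\lambda\,\|\psi\|_X .
$$
By the Fatou property this extends to all $\psi\in X$. Since $n\ge2$, for large $l$ we get $N_X(\lambda)<\lambda$, that is, $p_X>n$.

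We have shown that $p_X>n$ implies (L), that (L) implies (M), that (M) implies (E), and that a bounded linear extension operator for $E_0$ forces $p_X>n$. Theorem \ref{RI} is proved.\bx

\end{document}
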